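\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\Food}{\mathcal{F}}
\newcommand{\Inst}{\mathcal{I}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PDD}{\textsc{PDD}}
\newcommand{\SC}{\textsc{Set Cover}}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\anc}{anc}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\DP}{DP}
\newcommand{\ppara}[1]{\par\smallskip\noindent\textit{#1.}}

\title{Phylogenetic Diversity with Ecological Dependencies:\\ Single-Exponential Algorithms for the Solution Size}
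\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Optimizing PD with Dependencies} (\PDD), we choose at most $k$ taxa of maximum phylogenetic diversity such that every chosen predator has a chosen prey. Komusiewicz and Schestag proved that \PDD{} is fixed-parameter tractable (FPT) with respect to $k$ plus the height of the phylogenetic tree. Whether $k$ alone suffices was left open.

We show that it does. \PDD{} can be solved deterministically in $2^{\Oh(k)}$ times polynomial time, for all phylogenetic trees, all food-webs, and edge weights encoded in binary. For polynomially bounded weights, we give a randomized algorithm that needs $\Oh^*(2^k)$ time and polynomial space. A smaller base would yield a $(2-\varepsilon)^N$-time algorithm for \SC{} on $N$ elements with sets of unrestricted size.
\end{abstract}

\section{Introduction}

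A conservation program can protect only a few species (taxa), and phylogenetic diversity~\cite{Faith} is a standard criterion for choosing them. Without side constraints, a greedy algorithm finds $k$ taxa of maximum diversity~\cite{Steel,PardiGoldman}. The greedy choice, however, may contain a predator and none of its prey. Moulton, Semple, and Steel~\cite{Moulton} therefore restricted the choice to sets that are \emph{viable} in a given food-web. The resulting problem, \PDD, is NP-hard even if the phylogenetic tree is a star~\cite{Faller}. Since the number $k$ of protected taxa is the scarce resource, it is natural to ask whether the exponential part of the running time can be confined to $k$.

\paragraph{Related Work.}
The closest earlier work is due to Komusiewicz and Schestag~\cite{KS} and forms Chapter~5 of Schestag's thesis~\cite{Thesis}. They solve \PDD{} in $\Oh^*(2^{3.03k+o(k)})$ time on stars. On a general tree $\Tree$ they need $\Oh^*(H^H 2^{3.03H+o(H)})$ time, where $H=k\cdot\height_\Tree$~\cite[Theorems~5.1 and~5.2]{Thesis}. The height can be linear in the number of taxa, and it is at least logarithmic for every binary tree. The thesis singles out fixed-parameter tractability for $k$ alone as the leading open question on \PDD~\cite[Section~5.7]{Thesis}.

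Later work considers more general models. Jones and Schestag~\cite{JS} treat phylogenetic networks, and their algorithm for $k$ also has the height, among other quantities, as a parameter. Holtgrefe, Schestag, and Zeh~\cite{HSZ} show that the problem is W[1]-hard for $k$ if each chosen predator needs a fixed positive fraction of its prey. To our knowledge, the case of $k$ alone has remained open for \PDD{} itself.

\paragraph{Our Contribution.}
We remove the height from the parameter and make the running time single-exponential: \PDD{} can be solved deterministically in $\Oh^*(2^{13k})$ time (Theorem~\ref{thm:main}). No assumption on the tree, the food-web, or the weights is needed. With randomization and a polynomial dependence on the largest edge weight $W$, the base drops to~$2$ (Theorem~\ref{thm:rand}). This also gives a faster randomized algorithm for the diversity threshold $D$ (Corollary~\ref{cor:D}). Improving the base~$2$ is at least as hard as doing so for general \SC{} (Proposition~\ref{prop:sc}). Table~\ref{tab:results} compares the bounds.

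\begin{table}[t]
\centering\small
\caption{Algorithms for \PDD{} on arbitrary trees with $n$ taxa, where $H=k\cdot\height_\Tree$.}
\label{tab:results}
\smallskip
\begin{tabular}{llll}
\toprule
Parameter & Running time & Type & Reference\\
\midrule
$k$ & $\Oh(n^{k+2})$ & deterministic & \cite{KS,Thesis}\\
$k+\height_\Tree$ & $\Oh^*(H^H2^{3.03H+o(H)})$ & deterministic & \cite{KS,Thesis}\\
$k$ & $\Oh^*(2^{13k})$ & deterministic & Thm.~\ref{thm:main}\\
$k$ & $2^k(nW)^{\Oh(1)}$ & randomized & Thm.~\ref{thm:rand}\\
\midrule
$D$ & $\Oh^*(2^{3.03(2D+k)+o(D)})$ & deterministic & \cite{KS,Thesis}\\
$D$ & $2^D(nD)^{\Oh(1)}$ & randomized & Cor.~\ref{cor:D}\\
\bottomrule
\end{tabular}
\end{table}

Both algorithms view the diversity of $k$ taxa as the degree of a $k\times k$ determinant of polynomials. That such a description exists is known from tropical geometry. It answers a question of Pachter and Speyer~\cite{PS} and was proved by Iriarte Giraldo~\cite{Iriarte} and Manon~\cite{Manon}, following Cools~\cite{Cools}. We prove an explicit version that also controls the lower-order terms. Given this, Theorem~\ref{thm:rand} is an application of determinantal sieving~\cite{EKW} to branching walks~\cite{NederlofIE}.

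The main difficulty is to handle weights in binary, because the degrees are then exponentially large. Sieving is only pseudo-polynomial in the weights~\cite{EKW}. Representative sets~\cite{FLPS,NederlofDyn} do handle large weights, but they are designed for additive objectives, and diversity is not additive. We instead reveal the weights digit by digit, as in scaling algorithms~\cite{Gabow}. At each scale, we describe all nearly optimal solutions by small weighted automata, which we construct with the learning method of Beimel et al.~\cite{Beimel} in its version for trees~\cite{MW}. This method needs a source of counterexamples. Our main new ingredient is an identity between consecutive scales that supplies them (Lemma~\ref{lem:identity}).

\paragraph{Structure of the Paper.}
Section~\ref{sec:prelims} contains definitions and observations. In Section~\ref{sec:degree}, we express diversity as a degree. Section~\ref{sec:k} gives the deterministic algorithm, and Section~\ref{sec:small} gives the randomized algorithm and the reduction from \SC. We discuss what remains open in Section~\ref{sec:discussion}.

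\section{Preliminaries}\label{sec:prelims}

\subsection{Definitions}

We write $[a]:=\{1,\dots,a\}$. The $\Oh^*$-notation hides factors polynomial in the encoding length $|\Inst|$ of the instance, with numbers in binary. Our running times do not rely on unit-cost arithmetic for long numbers.

\paragraph{Phylogenetic Trees and Food-Webs.}
Let $X$ be a set of $n\ge2$ taxa. A \emph{phylogenetic $X$-tree} $\Tree$ is a rooted tree with leaf set $X$ and positive integer edge weights, in which every internal vertex has at least two children. We denote the largest weight by $W$. The \emph{diversity} $\PD_\Tree(S)$ of $S\subseteq X$ is the total weight of the edges that lie on a path from the root to $S$.

A \emph{food-web} $\Food$ is a directed acyclic graph on $X$. For an edge $xx'$, we call $x$ a \emph{prey} of $x'$ and $x'$ a \emph{predator} of $x$. A taxon without prey is a \emph{source}. A set $S$ is \emph{viable} if each taxon of $S$ is a source or has a prey in $S$.

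\medskip
\noindent\textsc{Optimizing PD with Dependencies} (\PDD)\\
\textbf{Input:} A phylogenetic $X$-tree $\Tree$, a food-web $\Food$ on $X$, and integers $k$ and $D$.\\
\textbf{Question:} Does some viable set $S$ satisfy $|S|\le k$ and $\PD_\Tree(S)\ge D$?

\paragraph{Terms and Series.}
A \emph{term} is a taxon or an ordered pair $(z',z'')$ of terms. The occurrences of taxa in a term $z$ are its \emph{letters}. Their number is $|z|$, and the leftmost one is $\head(z)$. A \emph{context} $c$ is a term in which exactly one letter is replaced by a hole $\square$. Filling the hole with $z$ gives the term $c[z]$.

A \emph{series} over a commutative ring $R$ is a function $f$ from terms to $R$. A \emph{representation} of $f$ of \emph{dimension} $d$, also called a weighted tree automaton, consists of vectors $\mu(x)\in R^d$ for $x\in X$, a bilinear map $\beta\colon R^d\times R^d\to R^d$, and a linear form $\gamma$ on $R^d$. We extend $\mu$ by $\mu((z',z'')):=\beta(\mu(z'),\mu(z''))$ and require $f(z)=\gamma(\mu(z))$ for all terms $z$.

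The \emph{Hankel matrix} of $f$ has a row for each term $z$, a column for each context $c$, and entries $f(c[z])$. Over a field, its rank is the \emph{rank} of $f$. The rank is at most the dimension of any representation, since $f(c[z])$ is linear in $\mu(z)$.

We use two standard constructions. First, direct sums and tensor products turn representations of dimensions $d$ and $d'$ into representations of the pointwise sum and product, of dimensions $d+d'$ and $dd'$. Second, let $\F$ be a field, let $f$ have a representation of dimension $d$ over $\F[t]$, and let $i<M$. Then the coefficient of $t^i$ in $f$ has a representation of dimension $Md$ over $\F$, obtained by computing modulo $t^M$.

\subsection{Preliminary Observations}

From now on, it is convenient to put weights on vertices and to allow weight~$0$. Let $V$ be the vertex set of $\Tree$, and let $\anc(S)$ be the set of ancestors of the vertices in $S$, including $S$ itself. For $w\colon V\to\mathbb N_0$, define
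\[
\PD_w(S):=\sum_{v\in\anc(S)}w(v).
\]
Let $\lambda(v)$ be the weight of the edge entering $v$, and let $\lambda(\rho):=0$ for the root $\rho$. Then $\PD_\lambda=\PD_\Tree$. The following normalization adapts observations from~\cite[Section~5.2]{Thesis}.

\begin{observation}\label{obs:normal}
At the cost of increasing $k$ and $n$ by at most one, we may assume the following.
\begin{enumerate}
\item[(a)] The food-web has a single source $\star$, and $2\le k\le n$.
\item[(b)] Every internal vertex of $\Tree$ has exactly two children, a left one and a right one.
\item[(c)] Viable sets of size exactly $k$ exist, and one of them is optimal.
\end{enumerate}
\end{observation}
\begin{proof}
The case $k\le0$ is trivial, and we may replace $k$ by $\min\{k,n\}$. Add a taxon $\star$ of weight~$0$ as a child of the root, make it a prey of every source, and increase $k$ by one. A set $S$ is viable in the old food-web if and only if $S\cup\{\star\}$ is viable in the new one. Every non-empty viable set now contains $\star$, since the food-web is acyclic. For (b), split vertices with more than two children by inserting vertices of weight~$0$. For (c), a viable set stays viable when we add the first missing taxon in a topological order, and its diversity does not decrease.
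\end{proof}

We set $\nu:=|V|=2n-1$, and let $\opt(w)$ be the maximum of $\PD_w(S)$ over the viable sets $S$ of size $k$. The task is to compute $\opt(\lambda)$.

A term is \emph{admissible} if $\head(z')$ is a prey of $\head(z'')$ for each of its subterms $(z',z'')$. A \emph{candidate} is an admissible term with head $\star$ and exactly $k$ letters, all distinct. For a candidate $z$ with letter set $S$, we write $\PD_w(z):=\PD_w(S)$.

\begin{observation}\label{obs:candidates}
The letter sets of candidates are exactly the viable sets of size $k$.
\end{observation}
\begin{proof}
In a candidate, each letter other than $\star$ equals $\head(z'')$ for some subterm $(z',z'')$. So it has the prey $\head(z')$ among the letters.

Conversely, let $S$ be viable and of size $k$. Choosing a prey in $S$ for each taxon of $S\setminus\{\star\}$ gives an out-tree on $S$ with root $\star$. For a taxon $x$ with children $x_1,\dots,x_p$ in this tree, define recursively $z_x:=(\cdots((x,z_{x_1}),z_{x_2})\cdots,z_{x_p})$. Then $z_\star$ is a candidate with letter set $S$.
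\end{proof}

\section{Phylogenetic Diversity as a Degree}\label{sec:degree}

In this section, we define for each $w\colon V\to\mathbb N_0$ a series $\Phi_w$ whose value at a candidate $z$ is a polynomial of degree $\PD_w(z)$.

Let $b:=k\nu(k^2\nu+k)+1$. An irreducible polynomial of degree $b$ over $\mathrm{GF}(2)$ can be found deterministically in time polynomial in $b$~\cite{Shoup}. Let $\alpha$ be a root of it, let $\F:=\mathrm{GF}(2)(\alpha)$, and set $\theta:=\alpha^{k^2\nu}$. Arithmetic in $\F$ takes polynomial time. Let $t$ be a variable and write $s:=t^{-1}$.

Number the vertices of $\Tree$ with $1,\dots,\nu$. If the vertex $v$ has number $i$ and is the root or a right child, set $u_v:=(1,\alpha^i,\alpha^{2i},\dots,\alpha^{(k-1)i})\in\F^k$. If $v$ is a left child, set $u_v:=0$. Given $w$, let $\sigma_v:=\theta s^{w(v)}$. For each taxon $x$, define
\[
a_x:=\sum_{v\in\anc(x)}\Bigl(\prod_{v'\text{ on the path from }v\text{ to }x}\sigma_{v'}^{-1}\Bigr)u_v\ \in\ \F[t]^k,
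\]
where the path includes both endpoints. For a candidate $z$ with letters $x_1,\dots,x_k$, set
\[
\Phi_w(z):=\det(a_{x_1},\dots,a_{x_k}).
\]
For every other term $z$, set $\Phi_w(z):=0$. The order of the columns is irrelevant, since $\F$ has characteristic~$2$.

\begin{lemma}\label{lem:degree}
For every candidate $z$, we have $\Phi_w(z)=t^{\PD_w(z)}\,U_w(z)$ for a polynomial $U_w(z)\in\F[s]$ with the following properties.
\begin{enumerate}
\item[(a)] The constant term of $U_w(z)$ is not zero.
\item[(b)] If $\min\{w(v),K\}=\min\{w'(v),K\}$ for all $v\in V$, then $U_w(z)\equiv U_{w'}(z)\pmod{s^K}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S=\{x_1,\dots,x_k\}$ be the letter set of $z$, ordered from left to right in $\Tree$. For $i\in[k-1]$, let $\ell_i$ be the lowest common ancestor of $x_i$ and $x_{i+1}$, and let $v_i$ be the right child of $\ell_i$. The taxon $x_i$ is the last element of $S$ below the left child of $\ell_i$. Hence $\rho,v_1,\dots,v_{k-1}$ are distinct.

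For now, treat the $\sigma_v$ as independent variables, and let $\pi(v):=\prod_{v'\in\anc(v)}\sigma_{v'}$. Then
\[
\bar a_x:=\pi(x)\,a_x=u_\rho+\sum_{v\in\anc(x)\setminus\{\rho\}}\pi(\mathrm{parent}(v))\,u_v .
\]
In $\bar a_{x_{i+1}}-\bar a_{x_i}$, the summands of the ancestors of $\ell_i$ cancel, and the left child of $\ell_i$ contributes $0$. Therefore,
\[
\bar a_{x_1}=u_\rho+q_0,\qquad \bar a_{x_{i+1}}-\bar a_{x_i}=\pi(\ell_i)\,(u_{v_i}+q_i),
\]
where each $q_i$ is a combination of vectors $u_v$ whose coefficients are non-empty products of at most $\nu$ of the variables. Subtracting consecutive columns gives
\[
\Phi_w(z)=\frac{\prod_{i=1}^{k-1}\pi(\ell_i)}{\prod_{i=1}^k\pi(x_i)}\cdot\Delta,\qquad
\Delta:=\det(u_\rho+q_0,\,u_{v_1}+q_1,\dots,u_{v_{k-1}}+q_{k-1}).
\]
Suppose that a vertex $v$ is an ancestor of exactly $p\ge1$ elements of $S$. These elements are consecutive, so $v$ is an ancestor of exactly $p-1$ of the $\ell_i$. Thus, the fraction equals $\prod_{v\in\anc(S)}\sigma_v^{-1}$.

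Now substitute $\sigma_v=\theta s^{w(v)}$. We obtain the claimed form with $U_w(z):=\theta^{-|\anc(S)|}\Delta$. The polynomial $\Delta$ in the variables $\sigma_v$ does not depend on $w$, and $\theta s^{w(v)}$ modulo $s^K$ depends only on $\min\{w(v),K\}$. This proves (b).

For (a), set $s=0$, so that each $\sigma_v$ becomes $\theta$ or $0$. Regard the resulting value of $\Delta$ as a formal polynomial in $\alpha$ over $\mathrm{GF}(2)$. It is the sum of the Vandermonde determinant $\det(u_\rho,u_{v_1},\dots,u_{v_{k-1}})$ and a multiple of $\alpha^{k^2\nu}$. The former is a non-zero polynomial of degree less than $k^2\nu$, so the sum is a non-zero polynomial. Each matrix entry has degree at most $\nu(k^2\nu+k)$, so the sum has degree less than $b$. Hence it is not zero in $\F$.
\end{proof}

Next, we compute $\Phi_w$ in the exterior algebra, as is done in extensor-coding~\cite{BDH}.

\begin{lemma}\label{lem:rep}
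The series $\Phi_w$ has a representation of dimension $n2^k$ over $\F[t]$.
\end{lemma}
\begin{proof}
Let $A:=\F[t][\varepsilon_1,\dots,\varepsilon_k]/(\varepsilon_1^2,\dots,\varepsilon_k^2)$. We use the module $A^X$, which is free of rank $n2^k$ over $\F[t]$. Let $\mu(x)$ have the entry $\sum_{h=1}^k a_{x,h}\varepsilon_h$ at $x$ and $0$ elsewhere. Define
\[
\beta(p,p')_x:=p_x\cdot\sum_{x'\text{ predator of }x}p'_{x'},
\]
and let $\gamma(p)$ be the coefficient of $\varepsilon_1\cdots\varepsilon_k$ in $p_\star$.

By induction, $\mu(z)=0$ if $z$ is not admissible. Otherwise, $\mu(z)$ vanishes outside of $\head(z)$, where it equals the product of the linear forms of the letters of $z$. The coefficient of $\varepsilon_1\cdots\varepsilon_k$ in this product is $0$ if $|z|\ne k$. If $|z|=k$, it is the permanent of the vectors $a_x$ of the letters. In characteristic~$2$ this is their determinant, which vanishes if a letter is repeated.
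\end{proof}

For large weights, the polynomials in this representation are too long to compute with. The next lemma shows that the coefficients near the optimum have small rank regardless.

\begin{lemma}\label{lem:window}
The series $t^{-\opt(w)}\Phi_w$ takes values in $\F[s]$. For each $i\ge0$, its coefficient of $s^i$ is a series over $\F$ of rank at most $(i+1)n2^k$.
\end{lemma}
\begin{proof}
The first claim follows from Observation~\ref{obs:candidates} and Lemma~\ref{lem:degree}. The Hankel matrix of $t^{-\opt(w)}\Phi_w$ has finitely many non-zero rows and columns. By Lemma~\ref{lem:rep}, its rank over $\F(s)$ is at most $n2^k$. Since $\F[s]$ is a principal ideal domain, the $\F[s]$-module generated by the rows has a basis of at most $n2^k$ vectors. So the matrix is a product $BC$ of matrices over $\F[s]$ with inner dimension at most $n2^k$. Write $B=\sum_hB_hs^h$ and $C=\sum_hC_hs^h$. The coefficient of $s^i$ in $BC$ is $\sum_{h=0}^iB_hC_{i-h}$, which has rank at most $(i+1)n2^k$.
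\end{proof}

\section{The Solution Size $k$}\label{sec:k}

In this section, we prove our main result.

\begin{theorem}\label{thm:main}
\PDD{} can be solved deterministically in $2^{13k}\cdot|\Inst|^{\Oh(1)}$ time. Within this time, an optimal set can be computed.
\end{theorem}

We first provide two subroutines for series. Then we decompose the weights into levels and relate consecutive levels. Finally, we combine these tools.

\subsection{Testing and Learning Series}

The following two lemmas are versions of known results on weighted tree automata; see~\cite{Seidl} for the first and~\cite{Beimel,MW} for the second. We include proofs of the forms that we need.

\begin{lemma}\label{lem:test}
Given a representation of dimension $d$ of a series $f$ over $\F$, we can find a term $z$ with $|z|=k$ and $f(z)\ne0$, or decide that there is none, with $\Oh((n+k^2)d^4)$ field operations.
\end{lemma}
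\begin{proof}
For $p=1,\dots,k$, we compute a set $B_p$ of terms with $p$ letters whose images under $\mu$ form a basis of the span of $\{\mu(z):|z|=p\}$. We select $B_1$ from $X$. By bilinearity, we may select $B_p$ from the terms $(z',z'')$ with $z'\in B_q$, $z''\in B_{p-q}$, and $q\in[p-1]$.

For each $z'$, we compute the matrix of $\beta(\mu(z'),\cdot)$ with $\Oh(d^3)$ operations. For each $z''$, we then need $\Oh(d^2)$ operations to apply this matrix and to reduce the result by the current basis. Finally, $f$ vanishes on all terms with $k$ letters if and only if it vanishes on $B_k$.
\end{proof}

\begin{lemma}\label{lem:learn}
Let $f$ be a series over $\F$ of rank at most $r$ that vanishes on all terms $z$ with $|z|\ne k$. There is a deterministic procedure, the \emph{learner} of $f$, that maintains a representation of dimension $d\le r$ of a series $\hat f$. Initially, $d=0$ and $\hat f=0$. Given a \emph{counterexample}, that is, a term $z$ with $|z|=k$ and $\hat f(z)\ne f(z)$, the learner increases $d$ by one. This takes $\Oh((n+k)r^4)$ field operations and evaluations of $f$ on terms with $\Oh(k)$ letters.
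\end{lemma}
In particular, a learner can receive at most $r$ counterexamples.
\begin{proof}
\textit{Algorithm.}
The learner stores terms $e_1,\dots,e_d$ and contexts $c_1,\dots,c_d$ such that the matrix $(f(c_h[e_i]))_{i,h}$ is non-singular. This is a submatrix of the Hankel matrix, so $d\le r$. It has no zero row or column, so each stored term and context has at most $k$ letters. For a term $e$, let $\kappa(e)\in\F^d$ be the unique vector such that
\begin{equation}\label{eq:interp}
f(c[e])=\sum_{i=1}^d\kappa(e)_i\,f(c[e_i])
\end{equation}
holds for all $c\in\{c_1,\dots,c_d\}$. With unit vectors $\mathbf 1_i$, we define the representation of $\hat f$ by
\[
\mu(x):=\kappa(x),\qquad\beta(\mathbf 1_i,\mathbf 1_{i'}):=\kappa((e_i,e_{i'})),\qquad\gamma(\mathbf 1_i):=f(e_i).
\]

Given a counterexample $z$, we check~\eqref{eq:interp} for the following choices of $e$ and $c$. The first is $e=z$ and $c=\square$. The others are, for each subterm $(z',z'')$ of $z$ and all $h,i\in[d]$,
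\[
e=z',\ \ c=c_h[(\square,z'')]\qquad\text{and}\qquad e=z'',\ \ c=c_h[(e_i,\square)].
\]
We append one violating choice of $e$ and $c$ to the stored lists and recompute the representation.

\ppara{Correctness}
Suppose that no check fails. For each subterm $(z',z'')$ and each $h$, two applications of~\eqref{eq:interp} give
\[
f(c_h[(z',z'')])=\sum_{i,i'}\kappa(z')_i\,\kappa(z'')_{i'}\,f(c_h[(e_i,e_{i'})]).
\]
Hence $\kappa((z',z''))=\beta(\kappa(z'),\kappa(z''))$, and by induction $\mu(z)=\kappa(z)$. The first check then says $f(z)=\hat f(z)$, a contradiction. So a violating choice exists.

In the enlarged matrix, subtract from the row of $e$ the combination of the old rows with coefficients $\kappa(e)$. The result is zero in the old columns and non-zero in the new one. Thus, the matrix stays non-singular.

\ppara{Running time}
There are $\Oh(kr^2)$ checks with $\Oh(r)$ evaluations each. After inverting the matrix, we compute $\Oh(n+k+r^2)$ vectors $\kappa(e)$ with $\Oh(r^2)$ operations and evaluations each.
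\end{proof}

\subsection{Scaling the Weights}

Set $K:=8\nu+1$ and $L:=\lceil\log_2W\rceil+1$. Starting from $w_L:=\lambda$, define for $j=L,\dots,1$ and $v\in V$
\[
w_{j-1}(v):=\max\{0,\lfloor w_j(v)/K\rfloor-1\},\qquad y_j(v):=w_j(v)-Kw_{j-1}(v).
\]
Then $w_0=0$. If $w_j(v)<2K$, then $y_j(v)=w_j(v)$. Otherwise, $K\le y_j(v)<2K$. In both cases,
\begin{equation}\label{eq:digits}
0\le y_j(v)<2K\qquad\text{and}\qquad\min\{y_j(v),K\}=\min\{w_j(v),K\}.
\end{equation}
The second property is the reason for subtracting $1$ in the definition of $w_{j-1}$.

Write $o_j:=\opt(w_j)$ and $\delta_j:=o_j-Ko_{j-1}$. The \emph{gap} of a candidate $z$ at level $j$ is $g_j(z):=o_j-\PD_{w_j}(z)\ge0$. We have $\PD_{w_j}=K\PD_{w_{j-1}}+\PD_{y_j}$ and $0\le\PD_{y_j}\le2K\nu$. Hence $0\le\delta_j\le2K\nu$ and
\begin{equation}\label{eq:gap}
g_j(z)=Kg_{j-1}(z)+\delta_j-\PD_{y_j}(z).
\end{equation}
This yields $g_{j-1}(z)\le g_j(z)/K+2\nu$, and therefore
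\begin{equation}\label{eq:close}
g_j(z)\le4\nu\quad\Longrightarrow\quad g_{j-1}(z)\le4\nu .
\end{equation}

For a Laurent polynomial $p$ in $s$, let $\ord p$ be the smallest exponent that occurs in $p$, with $\ord0:=\infty$. In the rest of this section, $p\equiv p'$ means $\ord(p-p')\ge K$. We define two series:
\[
P_j(z;s):=\bigl(t^{-o_j}\Phi_{w_j}(z)\bigr)\bmod s^K\quad(0\le j\le L),\qquad Y_j(z):=s^{\delta_j}\Phi_{y_j}(z)\quad(j\in[L]).
\]
Thus, $P_j(z;s)$ is a polynomial in $s$ of degree less than $K$, and it is non-zero exactly for the candidates of gap less than $K$. By Lemma~\ref{lem:degree}, \eqref{eq:digits}, and~\eqref{eq:gap}, each candidate $z$ satisfies, for $j\in[L]$,
\begin{equation}\label{eq:forms}
P_j(z;s)\equiv s^{g_j(z)}U_{y_j}(z)\qquad\text{and}\qquad Y_j(z)=s^{g_j(z)-Kg_{j-1}(z)}U_{y_j}(z).
\end{equation}

The weights $y_j$ are small, so we can compute $\Phi_{y_j}(z)$, and with it $U_{y_j}(z)$, in polynomial time. By~\eqref{eq:forms}, \emph{once $o_j$ is known, $P_j$ can be evaluated on any term in polynomial time}. By Lemma~\ref{lem:window}, each of the $K$ coefficients of $P_j$ is a series of rank at most $Kn2^k$. So Lemma~\ref{lem:learn} applies to these coefficients, and it remains to find counterexamples.

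As we show next, the product $P_{j-1}(z;s^K)Y_j(z)$ agrees with $P_j(z;s)$ up to a factor from $\F$ that depends on $z$. We cannot use this product in place of $P_j$, because the dimension would then grow by an exponential factor at every level. Instead, we obtain the same factor in a second way and cancel it.

\begin{lemma}\label{lem:identity}
For every $j\in[L]$ and every term $z$,
\begin{equation}\label{eq:identity}
P_j(z;s)\cdot P_{j-1}(z;s^K)\cdot Y_j(z)\ \equiv\ P_{j-1}(z;s^{2K})\cdot Y_j(z)^2 .
\end{equation}
\end{lemma}
\begin{proof}
If $z$ is not a candidate, then both sides are zero. So let $z$ be a candidate, which we omit from the notation. Let $\eta$ be the constant term of $U_{w_{j-1}}$. By Lemma~\ref{lem:degree}, $P_{j-1}(s)=s^{g_{j-1}}U_{w_{j-1}}(s)+s^KE(s)$ for some $E\in\F[s]$. For $i\in\{1,2\}$, \eqref{eq:forms} gives
\[
P_{j-1}(s^{iK})\,Y_j^i=s^{ig_j}\,U_{w_{j-1}}(s^{iK})\,U_{y_j}^i+s^{iK^2}E(s^{iK})\,Y_j^i .
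\]
Since $\ord Y_j\ge-2K\nu$, the last summand has order at least $iK(K-2\nu)\ge K$. Moreover, $U_{w_{j-1}}(s^{iK})\equiv\eta$. Using~\eqref{eq:forms} again, we get
\[
P_{j-1}(s^{iK})\,Y_j^i\equiv\eta\,P_j(s)^i\qquad\text{for }i\in\{1,2\}.
\]
The polynomial $P_j(s)$ has no negative exponents, so we may multiply the congruence for $i=1$ by it. Comparing with the congruence for $i=2$ proves the claim.
\end{proof}

Our algorithm keeps \emph{hypotheses} $\hat P_j$ for the series $P_j$. The values of a hypothesis are polynomials in $s$ of degree less than $K$. We always take $\hat P_0:=P_0=\Phi_{w_0}$, for which Lemma~\ref{lem:rep} gives a representation over $\F$. Level $j\ge1$ is \emph{consistent} if~\eqref{eq:identity}, with $\hat P_j$ and $\hat P_{j-1}$ in place of $P_j$ and $P_{j-1}$, holds for all terms with $k$ letters.

Consistent hypotheses may still be wrong on many terms. However, they cannot miss a nearly optimal candidate.

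\begin{lemma}\label{lem:complete}
If levels $1,\dots,j$ are consistent, then $\ord\hat P_j(z;s)=g_j(z)$ for every candidate $z$ with $g_j(z)\le4\nu$.
\end{lemma}
\begin{proof}
We use induction on $j$. For $j=0$, the gap is $0$, and $P_0(z;s)$ is a non-zero constant by Lemma~\ref{lem:degree}(a).

Let $j\ge1$. By~\eqref{eq:close} and the induction hypothesis, $\ord\hat P_{j-1}(z;s)=g_{j-1}(z)$. By~\eqref{eq:forms} and Lemma~\ref{lem:degree}(a), $\ord Y_j(z)=g_j(z)-Kg_{j-1}(z)$. Consequently,
\[
\ord\bigl(\hat P_{j-1}(z;s^K)Y_j(z)\bigr)=g_j(z),\qquad\ord\bigl(\hat P_{j-1}(z;s^{2K})Y_j(z)^2\bigr)=2g_j(z).
\]
Since $2g_j(z)\le8\nu<K$ and level $j$ is consistent, the product $\hat P_j(z;s)\hat P_{j-1}(z;s^K)Y_j(z)$ also has order $2g_j(z)$. Hence $\ord\hat P_j(z;s)=g_j(z)$.
\end{proof}

\subsection{The FPT-Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Algorithm.}
We maintain an index $j$, initially $0$, such that $o_0,\dots,o_j$ are known; note that $o_0=0$. For each level $i\in[j]$, we run one learner for each of the $K$ coefficients of $P_i$. Their current series are the coefficients of $\hat P_i$. To \emph{correct} $\hat P_i$ at a term $z$ with $\hat P_i(z;s)\ne P_i(z;s)$, we pass $z$ to the learner of a coefficient in which the two differ. We repeat the following round.
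\begin{enumerate}
\item Test whether levels $1,\dots,j$ are consistent. If a term $z$ violates the condition at level $i$, then evaluate $P_i$ and $P_{i-1}$ at $z$, correct one of $\hat P_i$ and $\hat P_{i-1}$ at $z$, and start a new round.
\item Otherwise, find a term $z$ with $k$ letters that minimizes the order of
\[
Z(z):=\hat P_j(z;s^K)\cdot\Phi_{y_{j+1}}(z).
\]
If $\hat P_j(z;s)\ne P_j(z;s)$, then correct $\hat P_j$ at $z$ and start a new round.
\item Otherwise, set $o_{j+1}:=\PD_{w_{j+1}}(z)$. If $j+1=L$, then output the letter set of $z$, and answer \texttt{yes} if and only if $o_L\ge D$. If $j+1<L$, then start the learners of level $j+1$, increase $j$ by one, and start a new round.
\end{enumerate}

\ppara{Correctness}
Assume that the values $o_0,\dots,o_j$ computed so far are correct. In Step~1, Lemma~\ref{lem:identity} guarantees that $\hat P_i$ or $\hat P_{i-1}$ is wrong at $z$. Since $\hat P_0$ is never wrong, each correction in Steps~1 and~2 hands a counterexample to a learner.

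It remains to show that the term $z$ in Step~3 is a candidate with maximum value of $\PD_{w_{j+1}}$. For every candidate $z'$ with $\ord\hat P_j(z';s)=g_j(z')$, Lemma~\ref{lem:degree} yields
\begin{equation}\label{eq:Z}
\ord Z(z')=Kg_j(z')-\PD_{y_{j+1}}(z')=Ko_j-\PD_{w_{j+1}}(z').
\end{equation}
Let $z^*$ be a candidate with $g_{j+1}(z^*)=0$. By~\eqref{eq:close}, $g_j(z^*)\le4\nu$. Levels $1,\dots,j$ are consistent, so Lemma~\ref{lem:complete} shows that~\eqref{eq:Z} holds for $z^*$.

The choice of $z$ gives $\ord Z(z)\le\ord Z(z^*)<\infty$. Thus $\Phi_{y_{j+1}}(z)\ne0$, so $z$ is a candidate. Also, $P_j(z;s)=\hat P_j(z;s)\ne0$, so this polynomial has order $g_j(z)$ by Lemma~\ref{lem:degree}. Hence~\eqref{eq:Z} holds for $z$ as well, and $\PD_{w_{j+1}}(z)\ge\PD_{w_{j+1}}(z^*)$. We conclude that $o_{j+1}$ is computed correctly. For $j+1=L$, the letter set of $z$ is viable and has diversity $\opt(\lambda)$.

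\ppara{Running time}
There are at most $LK$ learners, and each receives at most $Kn2^k$ counterexamples. Step~3 is reached $L$ times. So there are $\Oh^*(2^k)$ rounds. By Lemma~\ref{lem:learn}, a correction takes $\Oh^*(2^{4k})$ time.

Each coefficient of a hypothesis has a known representation over $\F$ of dimension $\Oh^*(2^k)$. The same is true for each coefficient of $\Phi_{y_i}$, by Lemma~\ref{lem:rep} and because all values of $\Phi_{y_i}$ have degree at most $2K\nu$ in $t$. For the consistency test at level $i$, consider the difference of the two sides of~\eqref{eq:identity} for the hypotheses. Only polynomially many powers of $s$ can occur in it. The coefficient of each power is a sum of polynomially many products of at most three of the series just mentioned. It therefore has a representation of dimension $\Oh^*(2^{3k})$, whose entries we can list in $\Oh^*(2^{9k})$ time.

We apply Lemma~\ref{lem:test} to the coefficient of each power with exponent less than $K$. This executes the test of Step~1 in $\Oh^*(2^{12k})$ time. For Step~2, we apply Lemma~\ref{lem:test} to the coefficients of $Z$ in the order of increasing exponents, until it returns a term. The total running time is $\Oh^*(2^{13k})$.
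\end{proof}

\section{The Solution Size $k$ With Small Weights}\label{sec:small}

\subsection{A Randomized Algorithm}

If the weights are small, then we can afford to compute with $\Phi_\lambda$ directly. We use the sieve of Eiben, Koana, and Wahlstr\"om~\cite{EKW}, which here amounts to Ryser's formula for the permanent.

\begin{theorem}\label{thm:rand}
\PDD{} can be solved by a randomized algorithm in $2^k(nW)^{\Oh(1)}$ time and $(nW)^{\Oh(1)}$ space. The algorithm has no false positives, and it accepts each \texttt{yes}-instance with probability at least $1/2$.
\end{theorem}
\begin{proof}
\textit{Table definition.}
Introduce a variable $\xi_{x,x',q}$ for each edge $xx'$ of $\Food$ and each $q\in[k-1]$. For an admissible term $z$, let $\xi(z)$ be the product of $\xi_{\head(z'),\head(z''),|z'|}$ over all occurrences of subterms $(z',z'')$ in $z$. Let $a_x$ be the vectors of Section~\ref{sec:degree} for the weights $\lambda$. For $J\subseteq[k]$, set $a_x(J):=\sum_{h\in J}a_{x,h}$.

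The entry $\DP_J[x,p]$ stores the sum of $\xi(z)\,a_{x_1}(J)\cdots a_{x_p}(J)$ over all admissible terms $z$ with head $x$ and $p$ letters, where $x_1,\dots,x_p$ denote the letters of $z$.

\ppara{Algorithm}
Assign independent uniformly random values from $\F$ to the variables. For each $J\subseteq[k]$, set $\DP_J[x,1]:=a_x(J)$, and for $p=2,\dots,k$ compute
\[
\DP_J[x,p]=\sum_{q=1}^{p-1}\ \sum_{x'\text{ predator of }x}\xi_{x,x',q}\cdot\DP_J[x,q]\cdot\DP_J[x',p-q].
\]
Answer \texttt{yes} if and only if the polynomial $\Psi:=\sum_{J\subseteq[k]}\DP_J[\star,k]$ is non-zero and has degree at least $D$ in $t$.

\ppara{Correctness}
The recurrence splits a term into its two parts, so the table stores the intended values. In $\sum_J\prod_{i=1}^ka_{x_i}(J)$, the product $\prod_ia_{x_i,\varphi(i)}$ for a map $\varphi\colon[k]\to[k]$ occurs $2^{k-|\varphi([k])|}$ times. In characteristic~$2$ only the bijections remain, so this sum is $\det(a_{x_1},\dots,a_{x_k})$. Terms with a repeated letter contribute $0$, and hence
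\[
\Psi=\sum_{z\text{ candidate}}\xi(z)\,\Phi_\lambda(z).
\]
By Lemma~\ref{lem:degree}, the degree of $\Psi$ never exceeds $\opt(\lambda)$.

We claim that an admissible term $z=(z',z'')$ with distinct letters is determined by its head $x$ and the monomial $\xi(z)$. Among the variables of $\xi(z)$ with first index $x$, the one with the largest third index reveals $\head(z'')$. Read the first two indices of each variable as an edge. The letters of $z''$ are the taxa reachable from $\head(z'')$ along these edges. This determines $\xi(z'')$ and $\xi(z')$, and the claim follows by induction.

Thus, distinct candidates have distinct monomials. By Lemma~\ref{lem:degree}(a), the coefficient of $t^{\opt(\lambda)}$ in $\Psi$ is a non-zero polynomial of degree $k-1$ in the variables $\xi_{x,x',q}$. By the Schwartz--Zippel lemma, it vanishes at the random values with probability at most $(k-1)/|\F|\le1/2$.

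\ppara{Running time}
Each table has $nk$ entries, and each entry is a polynomial in $t$ of degree at most $k\nu W$. We process the $2^k$ sets $J$ one after the other and keep only the running sum.
\end{proof}

\begin{corollary}\label{cor:D}
\PDD{} can be solved by a randomized algorithm with one-sided error in $2^D(nD)^{\Oh(1)}$ time and $(nD)^{\Oh(1)}$ space.
\end{corollary}
\begin{proof}
Consider the instance before the normalization, where all edge weights are positive, and assume $k\le n$. If $k\ge D$, then any viable set of size $k$ is a solution. Otherwise, lower every weight larger than $D$ to $D$. This does not change the answer, and we apply Theorem~\ref{thm:rand}.
\end{proof}

\subsection{The Base of the Running Time}

Recent preprints refute the Exponential Time Hypothesis~\cite{ETH} and the Set Cover Conjecture for sets of bounded size~\cite{CMZ,KKN}. We therefore use neither, and give a reduction from \SC{} with sets of arbitrary size. It combines the reduction in~\cite[Theorem~5.4]{Thesis} with the idea of merging sets from~\cite{Cygan}.

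\begin{proposition}\label{prop:sc}
Let $c>0$, and suppose that \PDD{} can be solved in $\Oh^*(2^{ck})$ time on stars with edge weights in $\{1,2\}$. Then, for every fixed $\varepsilon>0$, \SC{} with $N$ elements and $m$ sets can be solved in $2^{(c+\varepsilon)N}(N+m)^{\Oh(1)}$ time. This holds for deterministic and for randomized algorithms.
\end{proposition}
\begin{proof}
\textit{Reduction.}
Suppose we ask for a cover with at most $\ell$ sets. We may assume that each element lies in some set and that $1\le\ell\le\min\{N,m\}$. Fix an integer $q\ge c/\varepsilon$. Add fewer than $q$ new elements, each with its own singleton set, and increase $\ell$ by their number, such that $q$ divides $\ell$. Let $\mathcal U$ be the new universe. Let $\mathcal Q$ contain, for each $q$-tuple of sets, one member that equals their union. The given instance has a cover if and only if $\ell':=\ell/q$ members of $\mathcal Q$ cover $\mathcal U$.

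The taxa are $\mathcal Q\cup\mathcal U$. In the star, the members of $\mathcal Q$ have weight~$1$ and the elements of $\mathcal U$ have weight~$2$. Each $Q\in\mathcal Q$ is a prey of its elements. Set $k:=\ell'+|\mathcal U|$ and $D:=k+|\mathcal U|$.

\ppara{Correctness}
A set $S$ has diversity $|S|+|S\cap\mathcal U|$. So $|S|\le k$ and $\PD_\Tree(S)\ge D$ hold together exactly if $S$ consists of $\mathcal U$ and $\ell'$ members of $\mathcal Q$. Such a set is viable if and only if these members cover $\mathcal U$.

\ppara{Running time}
The instance has size $(N+m)^{\Oh(q)}$, and $k\le(1+1/q)(N+q)$.
\end{proof}

Consequently, any base smaller than $2$ in Theorem~\ref{thm:rand} would give a base smaller than $2$ for general \SC. We do not know of such an algorithm. It would contradict the randomized form of the Log-Set Cover Conjecture of Krauthgamer and Trabelsi~\cite{KT}, which excludes it already for sets of size $\Oh(\log N)$.

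\section{Discussion}\label{sec:discussion}

We have shown that \PDD{} is FPT with respect to the solution size, with a deterministic single-exponential running time on all instances. The height of the phylogenetic tree is thus not an obstacle. The notion of viability does matter, since the problem is W[1]-hard when predators need a fixed fraction of their prey~\cite{HSZ}.

We did not obtain the strongest statement one could hope for, namely a deterministic $\Oh^*(2^{k+o(k)})$-time algorithm for all weights. Theorem~\ref{thm:rand} reaches the base~$2$, but it needs randomness and its time is polynomial in $W$. Theorem~\ref{thm:main} has neither restriction, but its exponent is large. We have not tried to optimize the constant~$13$. Since the method stores matrices of order about $2^k$, reaching the base~$2$ seems to require a different idea.

Finally, apart from evaluating diversities, the algorithm of Section~\ref{sec:k} uses the phylogenetic tree only through Lemmas~\ref{lem:degree} and~\ref{lem:rep}. It would be interesting to know which other non-additive objectives have a determinantal description with these properties.

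\end{document}
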